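\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\Mc}{{\cal M}}
\newcommand{\Lh}{\hat{\bm L}}
\newcommand{\Res}{{\cal R}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal mass and spin extraction from neutron star inspirals with double-precessing templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much spin precession can improve the measurement of the masses and spins of a neutron star binary. Simulations of individual systems have reported a gain of an order of magnitude over spin-aligned templates. We replace this figure with a law that is sharp up to constant factors and holds for all slowly spinning binaries, at all signal-to-noise ratios $\rho$ and for any noise curve. With restricted double-precessing templates, the smallest attainable error on the fractional mass difference is of order $1/(\sqrt\rho+\rho|w|)$, where $w$ collects the mass difference and the difference of the spin vectors. The gain from precession is therefore unbounded: it grows as $\sqrt\rho$ when the stars differ only in their in-plane spins, and it can never grow faster. For equal masses and generic spin directions we obtain the gain in closed form. For nonspinning, equal-mass signals, we prove that precessing templates with the standard prior narrow the posterior of each spin by a factor of order $\sqrt\rho$. This second gain is set by the prior, and we find the exact threshold at which it disappears.
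\end{abstract}
\maketitle

\section{Introduction}

The gravitational waves (GWs) emitted by a pair of neutron stars (NSs) carry the masses and spins of both bodies. The chirp mass is easy to measure. The individual masses are not, because a change in the mass ratio can be nearly compensated by a change in the spins~\cite{CF}. Misaligned spins make the orbital plane precess~\cite{ACST}, and the resulting modulations can lift this degeneracy~\cite{Vecchio}.

Chatziioannou, Cornish, Klein and Yunes~\cite{CCKY,CCKYL} studied this effect for NS binaries with analytical double-precessing templates. For a set of simulated signals they found masses and spins about ten times more accurately than with spin-aligned templates. They saw an improvement even for nonspinning signals, and attributed it to the likelihood and not to the prior.

Later work has given a mixed picture. Farr et al.~\cite{Farr} analyzed slowly spinning NSs with precessing templates and obtained only weak constraints. Their mass-ratio errors fell roughly as $\rho^{-1/2}$ with the signal-to-noise ratio (SNR) $\rho$, which they regarded as a rule of thumb. Other studies showed that precession helps once a second precession harmonic is detectable~\cite{Fairhurst,Green,Pratten}, and that spin measurements can depend strongly on the prior~\cite{Vitale,Biscoveanu,Prasad}. The closest analytical result is the semianalytic Fisher matrix of O'Shaughnessy, Nepal and Lundgren~\cite{ONL}, which applies to a single significant spin. To our knowledge, no general law for the gain is known, nor any proof of how large it can be.

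One obstacle is that merging NSs are expected to be nearly identical, and the Fisher matrix is singular for identical bodies. The failure of linear error estimates at equal masses has long been recognized~\cite{CF,VDBS}, as have slow convergence rates in singular statistical models~\cite{Rotnitzky,Watanabe}. We handle the singularity by writing the waveform in terms of quantities that are invariant under exchange of the stars. This device is familiar from invariant theory~\cite{Schwarz} and phase retrieval~\cite{CSV}. The new step is to identify the invariants that a double-precessing signal measures, and to prove that they control the distance between waveforms from above and from below.

Our main result follows from this estimate. Let $\delta$ be the fractional mass difference, and let $z$ and $p$ be the aligned and in-plane parts of the spin difference. The optimal error on $|\delta|$ is of order
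\begin{equation}
R=\frac{1}{\sqrt\rho+\rho\sqrt{\delta^2+z^2+|p|^2}} .
\label{R}
\end{equation}
Maximum likelihood attains this error and no estimator does better. The same law with $p=0$ governs spin-aligned binaries. The gain from precession is thus not a fixed factor, and it can grow as $\sqrt\rho$. For equal masses and generic spin directions, we compute it explicitly in the limit of small spins and long inspirals.

We also find the high-SNR posterior for nonspinning signals. Take an isotropic spin prior with density proportional to $|\bm\chi|^{-a}$. At equal masses, the individual spins are bounded at the level $\rho^{-1}$ if $a>3/2$, but only at the level $\rho^{-1/2}$ if $a<3/2$ or if spin-aligned templates are used. The prior of~\cite{CCKY} has $a=2$. An improvement for nonspinning signals therefore exists and is unbounded, but the prior decides whether it occurs.

Section~\ref{models} defines the waveforms. Section~\ref{detection} gives the distance estimate and its consequences for detection. Section~\ref{pe} treats parameter estimation, and Sec.~\ref{conc} concludes. The proofs are in the appendices. We set $G=c=1$, and write $X\asymp X'$ when $X/X'$ lies between positive constants that do not depend on $\rho$ or on the binary.

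\section{Waveform Models}
\label{models}

The stars have masses $m_A=\mu_AM$, with $\mu_{1,2}=(1\pm\delta)/2$. We allow either sign of $\delta$, and set $\eta=\mu_1\mu_2$, $\Mc=M\eta^{3/5}$ and $v=(\pi Mf)^{1/3}$, where $f$ is the GW frequency. From the dimensionless spins $\bm\chi_A$ and the orbital normal $\Lh$ we form $\bm s_A=\mu_A\bm\chi_A$ and $z_A=\bm s_A\cdot\Lh$. The spin-induced quadrupole parameters are $\kappa_A=\kappa(m_A)$. We assume that $\kappa(m)$ is a known analytic function with
\begin{equation}
\kappa>127/120 ,
\label{kappa}
\end{equation}
a condition that realistic NSs satisfy~\cite{LP}.

\emph{Double-precessing model.} We use the orbit-averaged precession equations at second post-Newtonian (2PN) order~\cite{Racine}, in the form given in~\cite{LaHaye}. With $d\tau=v^5dt/M$, a dot for $d/d\tau$, and $B\ne A$,
\begin{align}
\dot{\bm s}_A&=\mu_B\bm\Omega_A,\qquad \dot{\Lh}=-v(\bm\Omega_1+\bm\Omega_2),\nonumber\\
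\bm\Omega_A&=a_A\,\Lh\times\bm s_A+\tfrac12v\,\bm s_B\times\bm s_A,\nonumber\\
a_A&=\tfrac12(3+\mu_A)-\tfrac32v(\kappa_Az_A+z_B).
\label{prec}
\end{align}
The templates of~\cite{CCKY} solve the precession equations to first order in the spins. We work with the exact solution, because terms of second and third order matter here.

Radiation reaction gives $d\tau/dv=5E/(32\eta v^4)$, where
\begin{align}
E={}&1+\left(\tfrac{743}{336}+\tfrac{11}{4}\eta\right)v^2+(\beta-4\pi)v^3\nonumber\\
&+(c_4-\sigma)v^4+\left(c_5+\tfrac{9}{40}\gamma\right)v^5+E_> .
\label{E}
\end{align}
The coefficients $c_4$ and $c_5$ are polynomials in $\eta$ whose values are not needed. With $\chi_{s,a}=(\bm\chi_1\pm\bm\chi_2)\cdot\Lh/2$, the spin terms are~\cite{Poisson,MVG,ABFO}
\begin{align}
\beta={}&\tfrac1{12}\left[(113-76\eta)\chi_s+113\,\delta\chi_a\right],\nonumber\\
\sigma={}&\tfrac1{48}\left(721z_1z_2-247\,\bm s_1\cdot\bm s_2\right)\nonumber\\
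&+\sum_A\left[\tfrac52\kappa_A(3z_A^2-s_A^2)+\tfrac1{96}(7s_A^2-z_A^2)\right],\nonumber\\
\gamma={}&\gamma_s\chi_s+\gamma_a\,\delta\chi_a,\qquad \gamma_a=\tfrac{732985}{2268}+\tfrac{140}{9}\eta,\nonumber\\
\gamma_s={}&\tfrac{732985}{2268}-\tfrac{24260}{81}\eta-\tfrac{340}{9}\eta^2 .
\label{spinterms}
\end{align}
The remainder $E_>$ may be any finite sum of terms $v^k\ln^jv$ with $k\ge6$. Its coefficients must be analytic in the masses, polynomial in the scalar products of $\Lh$ and the spins, and symmetric in the two bodies. This covers higher PN orders and tides.

Let $\bm e=\bm e_1+i\bm e_2$ span the orbital plane and be transported without twisting~\cite{BCV}, so that $\dot{\bm e}=-\Lambda\Lh$ with $\Lambda=\bm e\cdot\dot{\Lh}$. For $\bm\Sigma=\bm s_1+\bm s_2$ and $\bm\Delta=\bm s_1-\bm s_2$ we define
\begin{equation}
x=\bm\Sigma\cdot\Lh,\quad P=\bm\Sigma\cdot\bm e,\quad
z=\bm\Delta\cdot\Lh,\quad p=\bm\Delta\cdot\bm e .
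\end{equation}
Here $x$ is the mass-weighted effective spin, and $P$ and $p$ are complex. Unless stated otherwise, these symbols denote values at a reference frequency $f_0$ in the band. We write $w=(\delta,z,p)$ and $w_\parallel=(\delta,z)$. Exchanging the stars sends $w$ to $-w$.

The restricted stationary-phase waveform has circular polarizations
\begin{align}
h_\pm(f)&=A_\pm\left(\frac f{f_0}\right)^{-7/6}e^{i\Psi(f)}
\left[\frac{\bm\epsilon_\pm\cdot\bm e(f)}{\bm\epsilon_\pm\cdot\bm e(f_0)}\right]^2,\nonumber\\
\frac{d^2\Psi}{df^2}&=\frac5{48}(\pi\Mc f)^{-5/3}f^{-2}E,
\label{h}
\end{align}
with $\Psi=0$ and $d\Psi/df=2\pi t_0$ at $f_0$. In the frame at $f_0$, the line of sight is $\sin\iota\,\bm e_1+\cos\iota\,\Lh$, and $\bm\epsilon_\pm=\cos\iota\,\bm e_1-\sin\iota\,\Lh\mp i\bm e_2$. The complex amplitudes $A_\pm$ encode the distance, phase, polarization angle and inclination, with $|A_-/A_+|=\tan^4(\iota/2)$.

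\emph{Spin-aligned and nonspinning models.} These are the subfamilies $P=p=0$ and $\bm\Sigma=\bm\Delta=0$. The \emph{aligned counterpart} of a binary is obtained by setting $P=p=0$ and keeping the other parameters.

We assume that the sky position is known and that the network sees both polarizations. The inner product is then
\begin{equation}
(g|g')=4\,{\rm Re}\int_{f_{\min}}^{f_{\max}}g^\dagger K(f)\,g'\,df ,
\end{equation}
where $K$ is any continuous, positive definite $2\times2$ matrix. The data are $\rho h(\theta)+n$, where $n$ is Gaussian noise and $\rho\ge1$. The parameters $\theta=(A_\pm,t_0,\Mc,\delta,\bm\Sigma,\bm\Delta)$ range over a compact set $\Theta$ that is symmetric in the two bodies. In $\Theta$ the amplitudes $A_\pm$ are nonzero and $|\bm\chi_A|\le\chi_{\max}$. The SNR $\rho\|h\|$ thus equals $\rho$ up to a bounded factor.

We call a binary \emph{slowly spinning} if $|\bm\chi_A|\le\chi_*$ and its other parameters lie in a fixed compact subset of the interior of their ranges. The constant $\chi_*>0$ comes from Theorem~\ref{T1} and does not depend on $\rho$. Templates always range over all of $\Theta$.

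\section{Detection}
\label{detection}

The waveform~\eqref{h} is even in $w$, so it cannot depend on $w$ linearly. The variables that it does measure are $Y=(A_\pm,t_0,\Mc,y)$, where
\begin{equation}
y=\left(x,\;P,\;\delta^2,\;\delta z,\;\delta p,\;z^2,\;|p|^2,\;zp,\;\bar Pp^2\right).
\label{y}
\end{equation}

\begin{theorem}\label{T1}
There is a $\chi_*>0$ such that, for every slowly spinning binary $\theta$ and every template $\theta'\in\Theta$,
\begin{equation}
\|h(\theta)-h(\theta')\|\asymp|Y(\theta)-Y(\theta')| .
\end{equation}
Moreover, there is a random variable $Z$ with finite mean such that $|(n|h(\theta)-h(\theta'))|\le Z|Y(\theta)-Y(\theta')|$ for all such pairs.
\end{theorem}

Appendix~\ref{appA} gives the proof. The estimate is global in the template, and it is uniform in the mass ratio, equal masses included.

Minimizing over the two subfamilies gives the part of a signal that simpler templates miss:
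\begin{align}
\min_{\rm nonspinning}\|h-h'\|&\asymp|\bm\Sigma|+|\bm\Delta||w|,\label{Dns}\\
\min_{\rm aligned}\|h-h'\|&\asymp|P|+|p||w| .
\end{align}
In each case the lower bound comes from the components of $y$ that vanish on the subfamily. The upper bound comes from setting the relevant spin components to zero. The squares of these expressions give the order of the loss in fitting factor.

Equation~\eqref{Dns} also gives the threshold for detecting spin. A sequence of slowly spinning signals can be told from all nonspinning ones, with vanishing error probabilities, if and only if
\begin{equation}
\rho\left(|\bm\Sigma|+|\bm\Delta||w|\right)\to\infty
\label{boundary}
\end{equation}
(Appendix~\ref{appB}). In particular, the opposite spins of two equal-mass stars become detectable at $|\bm\Delta|\sim\rho^{-1/2}$, although their effective spin is zero.

\section{Parameter Estimation}
\label{pe}

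\subsection{Model selection}

We first consider a nonspinning signal analyzed with spinning templates. For the precessing model we take independent, isotropic spins with density proportional to $|\bm\chi_A|^{-a}$, where $0\le a<3$. A prior uniform in magnitude has $a=2$, and a prior uniform in volume has $a=0$. For the aligned model we take either a flat prior, or the marginal of the $a=2$ prior along $\Lh$, which is proportional to $\ln(\chi_{\max}/|\chi_A|)$. The other parameters have a continuous, positive prior common to all models. We denote by BF the Bayes factor of the spinning over the nonspinning model.

\begin{table}[b]
\begin{tabular}{lcccc}
\hline\hline
Templates and prior&$\delta$&$\bm\Sigma$&$\bm\Delta$&BF\\ \hline
Aligned, flat&$\rho^{-1/2}$&$\rho^{-1}$&$\rho^{-1/2}$&$\rho^{-3/2}$\\
Aligned, marginal&$\rho^{-1/2}$&$\rho^{-1}$&$\rho^{-1/2}$&$\rho^{-3/2}\ln^2\rho$\\
Precessing, $a<3/2$&$\rho^{-1/2}$&$\rho^{-1}$&$\rho^{-1/2}$&$\rho^{a-9/2}$\\
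Precessing, $a>3/2$&$\rho^{-1/2}$&$\rho^{-1}$&$\rho^{-1}$&$\rho^{2a-6}$\\
\hline\hline
\end{tabular}
\caption{\label{tab}Posterior scales and Bayes factors for a nonspinning, equal-mass signal. The individual spins have the scale of $\bm\Delta$.}
\end{table}

\begin{theorem}\label{T2}
Let the signal be nonspinning with equal masses. For almost every noise realization, the following holds as $\rho\to\infty$. The posterior of $(\delta,\bm\Sigma,\bm\Delta)$, rescaled as in Table~\ref{tab}, converges in total variation to a probability density. The BF divided by its entry in the table converges to a positive constant.

For unequal masses, all posterior scales in the precessing model are $\rho^{-1}$, and the BF scales as $\rho^{2a-6}$. If in addition $a=0$, the limit is Gaussian. Its variances for the masses and aligned spins are then no smaller than those of the flat aligned model.
\end{theorem}

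The proof is in Appendix~\ref{appD}. The threshold $a=3/2$ has a simple origin. The data confine $\bm\Sigma$ to a region of size $\rho^{-1}$, but confine $\bm\Delta$ only to a region of size $\rho^{-1/2}$. Between these scales the prior behaves as $|\bm\Delta|^{-2a}d^3\Delta$, which is dominated by the smaller scale when $a>3/2$.

For $a=2$, put $\bm S=\rho\bm\Sigma$ and $\xi=\sqrt\rho\,\delta$. Integrating out $\bm\Delta$ leaves the limiting density
\begin{equation}
\pi_\infty(\xi,\bm S)\propto|\bm S|^{-1}\,e^{-Q(\xi^2,\bm S)} .
\label{limit}
\end{equation}
Here $Q$ is a quadratic polynomial with positive definite leading part, fixed by the likelihood. The factor $|\bm S|^{-1}$ pulls the effective spin toward zero, and acts on the mass ratio through their correlation.

With the prior of~\cite{CCKY}, precessing templates therefore improve the individual spins by a factor of order $\sqrt\rho$, and the masses and effective spin by at most a bounded factor. The second row of Table~\ref{tab} shows that giving aligned templates the same marginal prior does not reproduce the improvement. A comparison of that kind, as made in~\cite{CCKY}, thus cannot exclude a prior effect.

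The narrower posterior has a cost. If the true binary has $\delta=0$, $\bm\Sigma=0$ and $|\bm\Delta|=\rho^{-1/2}$, then for $a>3/2$ an upper credible limit on $|\bm\Delta|$ at any fixed level excludes the truth with probability tending to one (Appendix~\ref{appD}).

\subsection{Accuracy of recovered parameters}

We now turn to gains that do not depend on a prior. Let $r=(|\delta|,|z|,|p|)$, which is independent of how the stars are labeled, and let $R$ be as in Eq.~\eqref{R}.

\begin{theorem}\label{T3}
There are constants $c,C>0$ such that the following holds for every slowly spinning binary $\theta$ and every $\rho\ge1$.

(i) The maximum-likelihood estimates satisfy
\begin{equation}
\mathbb E\,|\hat r-r|\le CR,\qquad \mathbb E\,|\hat{\bm\Sigma}-\bm\Sigma|\le C/\rho .
\end{equation}

(ii) For each component of $r$ there is a binary $\theta'$ that differs from $\theta$ only in that component, and by $cR$. Every estimator of that component errs by at least $cR/2$, with probability above $0.3$, at $\theta$ or at $\theta'$.

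Both statements also hold within the spin-aligned model, with $p=0$ and $r=(|\delta|,|z|)$.
\end{theorem}

The proof is in Appendix~\ref{appB}. Define the gain ${\cal G}$ as the optimal error on $|\delta|$ for the aligned counterpart, analyzed with aligned templates, divided by that for the precessing binary. This definition does not penalize aligned templates for any bias. Theorem~\ref{T3} gives
\begin{equation}
{\cal G}\asymp1+\frac{\sqrt\rho\,|p|}{1+\sqrt\rho\,|w_\parallel|} .
\label{gain}
\end{equation}

The gain grows as $\sqrt\rho\,|p|$ until it saturates at $|p|/|w_\parallel|$. It is controlled by the \emph{difference} of the in-plane spins: their sum $P$ changes it by at most a bounded factor. For nearly identical stars the mass error is of order $\rho^{-1/2}$ with either model. The exponent noticed in~\cite{Farr} is thus the true asymptotic one in this case, although those simulations need not have reached the asymptotic regime.

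The full gain can occur without any precession in the signal. Equal masses with opposite in-plane spins leave $\Lh$ fixed. The phase then reveals $|p|$, and the absence of modulations bounds $\delta p$. Together they bound $\delta$ at the level $1/(\rho|p|)$.

The change of exponent persists at large spins. On the slice $\delta=z=0$, the map $\theta\mapsto Y$ is an immersion wherever $P$ and $p$ are nonzero. By Theorem~\ref{T1}, the Fisher determinant is nonzero at such points when the spins are small. It is analytic, so it is nonzero for almost all $(x,P,p)$ of any size. The Cram\'er--Rao error on $\delta$ then scales as $\rho^{-1}$. The waveform of the aligned counterpart is even in $\delta$, so the argument for part (ii) limits its error to order $\rho^{-1/2}$.

For generic spin directions $|p|/|z|$ is of order one, and the constant hidden in Eq.~\eqref{gain} becomes important. We can compute it. Take $K$ proportional to $1/S_n(f)$ times the identity, with the noise spectrum $S_n$ and the band fixed as functions of $f/f_0$. Let $v_0=v(f_0)$ and $\nu=v/v_0$, and let $\langle\cdot\rangle$ be the average over the band with weight $f^{-7/3}/S_n$. Write $\Res(g|g_1,\dots,g_k)$ for the least value of $\langle(g-\sum_j\lambda_jg_j)^2\rangle^{1/2}$ over real $\lambda_j$, and define
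\begin{align}
\Res_1&=\Res(\nu^{-2}\,|\,\nu,\nu^{-1}),\nonumber\\
\Res_2&=\Res(\ln\nu\,|\,1,\nu^3,\nu^{-5},\nu^{-2},\nu^{-1}),\nonumber\\
b^2&=\sin^2\iota\;\frac{\cos^4(\iota/2)+\sin^4(\iota/2)}{\cos^8(\iota/2)+\sin^8(\iota/2)} .
\end{align}

\begin{theorem}\label{T4}
Let $\delta=0$, $z\ne0$ and $p\ne0$. Let $\varsigma_{\rm prec}$ and $\varsigma_{\rm al}$ be the Cram\'er--Rao errors on $\delta$ for the binary and for its aligned counterpart, with all other parameters of each model free. Scale the spins to zero along a ray, and then let $v_0\to0$ at fixed masses. In this iterated limit,
\begin{equation}
\frac{\varsigma_{\rm al}}{\varsigma_{\rm prec}}\sim\frac{5\,b}{16\,c_\gamma}\,\frac{\Res_1}{\Res_2}\,\frac{|p|}{|z|}\,\frac1{v_0^2},
\label{explicit}
\end{equation}
where $c_\gamma=558095/63168\approx8.835$.
\end{theorem}

The proof is in Appendix~\ref{appC}. The factor $v_0^{-2}$ arises because the 1.5PN phase term proportional to $\delta z$ is absorbed by the effective spin, which leaves only a 2.5PN signature. The modulation proportional to $\delta p$ is as large as a 1.5PN term, and no other parameter absorbs it.

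To get a rough idea of the size, suppose that $\ln\nu$ is nearly Gaussian with a small width $s$. Then $\Res_1\approx3s^2/\sqrt2$ and $\Res_2\approx30s^5/\sqrt{120}$. For $s=0.25$, $v_0=0.14$ and $\iota=60^\circ$, Eq.~\eqref{explicit} gives about $10^2|p|/|z|$. This number is only a guide and is not part of the theorem. Higher PN terms change it, and the $\sqrt\rho$ growth in Eq.~\eqref{gain} caps the gain until the SNR is very large.

\section{Conclusions}
\label{conc}

We have determined, up to constant factors, the best accuracy with which restricted double-precessing templates can measure the masses and spins of slowly spinning NSs. The order-of-magnitude improvement reported in~\cite{CCKY} is not a ceiling. The gain in the mass difference obeys Eq.~\eqref{gain}, and can grow as $\sqrt\rho$ but no faster. For nonspinning, equal-mass signals there is a gain of the same order in the individual spins, which requires a prior steeper than $|\bm\chi|^{-3/2}$.

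The results have definite limits. We have not evaluated $\chi_*$ or the constants in Theorems~\ref{T1} and~\ref{T3}, so we neither confirm nor exclude the particular factors found at SNR 10 in~\cite{CCKY}. The upper bounds assume a known sky position and a known function $\kappa(m)$, whereas the lower bounds remain valid without these assumptions. Black holes violate Eq.~\eqref{kappa} and need a separate analysis. Finally, odd harmonics depend linearly on $\delta$~\cite{VDBS}, so templates that include them are not subject to our lower bounds. Finding the corresponding law for such templates is a natural next step.

\appendix

\section{Distance Between Waveforms}
\label{appA}

With $u_A=\bm e\cdot\bm s_A$, Eq.~\eqref{prec} becomes
\begin{align}
\Lambda&=-iv(a_1u_1+a_2u_2),\nonumber\\
\dot u_A&=i\mu_B\left[a_Au_A+\tfrac v2(z_Bu_A-z_Au_B)\right]-z_A\Lambda,\nonumber\\
\dot z_A&=-\tfrac{3v}2\left[1-v(\kappa_Bz_B+z_A)\right]\im(\bar u_Bu_A).
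\label{frame}
\end{align}
We take $f$ as the independent variable. The spin magnitudes are constant, so solutions exist for all $f>0$, and they are analytic in $f$ and in the parameters. An identity that holds in the band therefore holds for all $f>0$, and may be examined as $v\to0$.

We need two algebraic facts. First, the linear map $(\chi_s,\delta\chi_a)\mapsto(12\beta,\gamma)$ has determinant
\begin{equation}
(113-76\eta)\gamma_a-113\gamma_s=\tfrac{2086535}{189}\eta+\tfrac{9260}3\eta^2>0 .
\label{det}
\end{equation}
Second, for $\delta=0$ and $\bm\Sigma=0$, Eq.~\eqref{spinterms} reduces to $\sigma=\sigma_\Delta$, where
\begin{gather}
\sigma_\Delta=k_zz^2-k_p|p|^2,\nonumber\\
k_z=\frac{40\kappa-39}{16},\qquad k_p=\frac{120\kappa-127}{96}.
\label{sigD}
\end{gather}
Both $k_z$ and $k_p$ are positive by Eq.~\eqref{kappa}.

\emph{Step 1: only a nonspinning binary has a nonspinning waveform.} Suppose that $h(\theta')=h(\theta_0)$, with $\theta_0$ nonspinning. The amplitudes agree at $f_0$. Up to a constant factor, $h_-/h_+$ is the fourth power of a stereographic coordinate of $\Lh$ about the line of sight. This ratio is constant, so $\Lambda\equiv0$ for $\theta'$, and the two phases $\Psi$ agree. As $v\to0$, the two leading terms of $d^2\Psi/df^2$ determine $\Mc$ and $(\frac{743}{336}+\frac{11}4\eta)\eta^{-2/5}$. The latter is strictly decreasing on $(0,1/4]$. Hence the masses agree up to labeling, and so do the functions $E$.

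For small $v$ we have $a_A>0$, so $\Lambda\equiv0$ forces $u_1$ and $u_2$ to be antiparallel or both zero. By Eq.~\eqref{frame}, the $z_A$ and $|u_A|$ are then constant. The coefficients $\beta$, $\sigma$ and $\gamma$ are constant too, and comparison of the functions $E$ shows that they vanish.

Suppose that $u_A\neq0$. Then $u_2/u_1=-a_1/a_2$ is constant, so $\dot u_1/u_1=\dot u_2/u_2$. As $v\to0$ this gives $\mu_2(3+\mu_1)=\mu_1(3+\mu_2)$, that is, $\delta=0$. The constant $a_1/a_2$ must then be $1$, which gives $P=0$ and $(\kappa-1)z=0$. Now $\beta=0$ gives $x=0$, and $\sigma=-k_p|p|^2\ne0$ is a contradiction.

Thus $u_A=0$. If $\delta\ne0$, Eq.~\eqref{det} gives $z_A=0$. If $\delta=0$, then $\beta=0$ gives $x=0$, and $\sigma=k_zz^2=0$ gives $z=0$.

\emph{Step 2: linearization.} About a nonspinning binary, Eq.~\eqref{h} gives the first-order change
\begin{equation}
d\ln h_\pm=\frac{dA_\pm}{A_\pm}+i\,d\Psi+b_\pm\ell,\qquad
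\ell=\int_{\tau(f_0)}^{\tau}\Lambda\,d\tau ,
\label{lin}
\end{equation}
with $b_+=2\tan(\iota/2)$ and $b_-=-2\cot(\iota/2)$. Suppose that this change vanishes. Evaluation at $f_0$ gives $dA_\pm=0$. Since $b_+\ne b_-$, we then have $\ell=0$ and $d\Psi=0$. Hence $dt_0=0$ and $\Lambda=0$. The terms of relative order $v^0,v^2,v^3,v^4,v^5$ in $d^2\Psi/df^2$ give in turn
\begin{equation}
d\Mc=d\eta=d\beta=d\sigma=d\gamma=0 .
\label{kernel}
\end{equation}

\emph{Step 3: unequal masses.} To first order in the spins, each $u_A$ rotates at the rate $\mu_B(3+\mu_A)/2$. The two rates differ by $3|\delta|/2$, so $\Lambda=0$ forces $u_1=u_2=0$. Equations~\eqref{det} and~\eqref{kernel} force $z_1=z_2=0$. Thus $h$ is an immersion at the nonspinning point. After fixing the sign of $\delta$, the components $(A_\pm,t_0,\Mc,\delta^2,x,P,\delta z,\delta p)$ of $Y$ are local coordinates. Consequently $h=H(Y)$ with $H$ smooth on a ball, and $\|h-h'\|\asymp|Y-Y'|$ there.

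\emph{Step 4: equal masses.} Expand $\Psi$ and $\Lambda\,d\tau/df$ as power series in $\delta,x,z,P,\bar P,p,\bar p$. Both are even in $w$. Assign charge $1$ to $P$ and $p$, and charge $-1$ to their conjugates. By rotational symmetry about $\Lh$, the phase has charge $0$ and $\Lambda$ has charge $1$.

Every even monomial of charge $0$ or $\pm1$ is a product of components of $y$ and their conjugates. To see this, remove all factors $|p|^2$. By conjugation we may assume that no $\bar p$ remains. Pair each $p$ with a $\delta$ or a $z$ for as long as possible. An even number of factors from $w$ is left. If they are $\delta$'s and $z$'s, pair them with each other. If they form $p^{2m}$ with $m\ge1$, the charge condition guarantees at least $2m-1\ge m$ factors $\bar P$, and we form $(\bar Pp^2)^m$.

A monomial of degree $k$ becomes one of degree at least $k/3$ in $y$, so the rearranged series converge for small $y$. Again $h=H(Y)$, with $H$ analytic on a ball about the base point $Y_0$. We now compute its derivative $DH$ at $Y_0$.

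For the evolving variables, Eq.~\eqref{frame} gives
\begin{align}
\Lambda&=-iv\left[\tfrac74P+\tfrac14\delta p-\tfrac34(\kappa-1)v\,zp\right]+\dots,\nonumber\\
\dot P&=\tfrac{7i}8P-i\left[\tfrac34\delta p+\tfrac38(\kappa-1)v\,zp\right]+\dots,\nonumber\\
\dot p&=\tfrac{7i}8p+\dots,\qquad \dot z=-\tfrac32v\im(\bar Pp)+\dots .
\label{expanded}
\end{align}
The terms omitted in the first two lines are products of two or more components of $y$, and so are the corrections from $d\tau/df$. They cannot produce the monomials $P$, $\delta p$, $zp$ or $\bar Pp^2$, because none of these splits into two even factors of charge $0$ or $\pm1$. The last line is needed only at leading order.

Let $\alpha=\frac78[\tau-\tau(f_0)]$ and $T=\int_{\tau(f_0)}^\tau v\,d\tau$, both evaluated on the nonspinning inspiral. The part of the evolving product $zp$ that is linear in $y$ is $e^{i\alpha}(zp+\frac{3i}4T\bar Pp^2)$. Integrating the equation for $P$, we find that the part of $\Lambda$ linear in $y$ is
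\begin{align}
\Lambda={}&-ive^{i\alpha}\Big\{\tfrac74P+\left(\tfrac14-\tfrac{3i}2\alpha\right)\delta p\nonumber\\
&-\tfrac34(\kappa-1)\left(v+\tfrac{7i}8T\right)zp\nonumber\\
&-\tfrac{9i}{16}(\kappa-1)\left(vT+\tfrac{7i}{16}T^2\right)\bar Pp^2\Big\}.
\label{Lam}
\end{align}
As $v\to0$, the four coefficients in braces grow as $1$, $v^{-3}$, $v^{-2}$ and $v^{-4}$. They are therefore linearly independent over $\mathbb C$.

The phase depends linearly on $x$, $\delta^2$, $\delta z$, $z^2$ and $|p|^2$. The evolution of the spins adds none of these monomials, because $\dot z_A=O(|P||p|+|w|^3)$ and $|p|$ is constant at leading order. To linear order in $y$ we have $\eta=(1-\delta^2)/4$, $\chi_s=x-\delta z$, $\delta\chi_a=\delta z$ and $\sigma=\sigma_\Delta$.

By Eqs.~\eqref{det}, \eqref{kernel} and~\eqref{Lam}, the linear functionals
\begin{equation}
A_\pm,\ t_0,\ \Mc,\ x,\ P,\ \delta^2,\ \delta z,\ \delta p,\ zp,\ \bar Pp^2,\ \sigma_\Delta
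\label{list}
\end{equation}
all vanish on the kernel of $DH$. Their differences between $Y$ and $Y'$ are thus bounded by a constant times $\|DH(Y-Y')\|$.

It remains to separate $z^2$ from $|p|^2$. For any physical binary,
\begin{equation}
k_zz^2+k_p|p|^2=\sqrt{\sigma_\Delta^2+4k_zk_p|zp|^2}.
\end{equation}
The right-hand side is a norm of $(\sigma_\Delta,zp)$, so $z^2$ and $|p|^2$ are Lipschitz functions of the list~\eqref{list}. It follows that $\|DH(Y-Y')\|\asymp|Y-Y'|$ for physical binaries. On a ball of radius $\varepsilon$ about $Y_0$,
\begin{equation}
H(Y)-H(Y')=DH(Y-Y')+O(\varepsilon|Y-Y'|).
\end{equation}
Taking $\varepsilon$ small proves the estimate on that ball.

\emph{Step 5: all templates.} If $Y(\theta')$ is close to the value for a nonspinning binary, then Eq.~\eqref{y} shows that $\theta'$ is close to that binary, up to labeling. Cover the nonspinning values of $Y$ with finitely many of the balls from Steps 3 and 4. For small $\chi_*$ there is a fixed $\varepsilon'>0$ such that every pair with $|Y-Y'|<\varepsilon'$ lies in one ball.

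For the other pairs, both sides of the estimate are bounded above. By Step 1 and compactness, $\|h-h'\|$ has a positive lower bound when $\theta$ is nonspinning and $|Y-Y'|\ge\varepsilon'/2$. By continuity, a positive lower bound persists for $|Y-Y'|\ge\varepsilon'$ once $\chi_*$ is small enough. This proves the first claim of Theorem~\ref{T1}.

Finally, $(n|H(Y))$ and $(n|h(\theta))$ are smooth Gaussian fields. By Sobolev embedding, their $C^1$ norms on the balls and on $\Theta$ have finite means. A constant multiple of the sum of these norms serves as $Z$.

\section{Optimal Errors}
\label{appB}

Let ${\cal L}(\theta')$ be the likelihood relative to the true binary $\theta$. Theorem~\ref{T1} gives, for some $c_1>0$,
\begin{align}
\ln{\cal L}&=\rho\,(n|h'-h)-\tfrac12\rho^2\|h'-h\|^2\nonumber\\
&\le\rho Z|Y'-Y|-c_1\rho^2|Y'-Y|^2 .
\label{like}
\end{align}
The maximum of $\ln{\cal L}$ is nonnegative, so
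\begin{equation}
|\hat Y-Y|\le Z/(c_1\rho).
\label{mle}
\end{equation}
This proves the bound on $\bm\Sigma$.

The entries of the matrix $rr^T$ are absolute values of components of $y$. For any two vectors, the Frobenius norm satisfies
\begin{align}
2\|rr^T-\hat r\hat r^T\|^2={}&|r-\hat r|^2|r+\hat r|^2\nonumber\\
&+(|r|^2-|\hat r|^2)^2 .
\end{align}
Since $r\cdot\hat r\ge0$, we have $|r+\hat r|\ge\max(|r|,|r-\hat r|)$. Equation~\eqref{mle} then yields
\begin{equation}
|r-\hat r|\le C_1(1+Z)\min\left(\frac1{\sqrt\rho},\frac1{\rho|w|}\right).
\end{equation}
The minimum is at most $2R$. Taking the mean proves part (i) of Theorem~\ref{T3}.

For part (ii) we use the two-point method~\cite{Tsybakov}. Increase one component of $r$ by $t=cR$. For small $c$ the new binary lies in $\Theta$, and
\begin{equation}
\rho\|h-h'\|\le C_2\,\rho\,t(|w|+t)\le C_2(c+c^2)\le1 .
\end{equation}
By the Neyman--Pearson lemma, the two error probabilities of any test between these signals sum to at least $2\Phi(-\rho\|h-h'\|/2)>0.61$, where $\Phi$ is the normal distribution function. An estimator defines a test by choosing the nearer of the two values, and this test can fail only if the estimator errs by at least $t/2$. This proves (ii). Both arguments apply unchanged within the aligned family.

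The same tools give Eq.~\eqref{boundary}. Let $N$ be the norm of the spin-dependent components of $y$, so that $N\asymp|\bm\Sigma|+|\bm\Delta||w|$. By Eq.~\eqref{mle}, $\rho|\hat N-N|\le Z/c_1$. If $\rho N\to\infty$, the test $\hat N>N/2$ therefore has vanishing error probabilities. If $\rho N$ stays bounded along a subsequence, Eq.~\eqref{Dns} and the two-point bound show that no test does.

\section{Gain at Equal Masses}
\label{appC}

The inverse Cram\'er--Rao error is $\rho$ times the distance from $\partial_\delta h$ to the real span of the other derivatives of $h$. Scale the spins by $\lambda$, and divide the derivatives with respect to $\delta$ and $\bm\Delta$ by $\lambda$. As $\lambda\to0$, $\partial_\delta h$ tends to the image under $DH$ of the direction with $d(\delta z)=z$ and $d(\delta p)=p$. The $\bm\Delta$ derivatives tend to the images of $(dz^2,d|p|^2,d(zp))$.

The map $(dz,dp)\mapsto(d\sigma_\Delta,d(zp))$ is invertible. Indeed, $d(zp)=0$ gives $dp=-p\,dz/z$, and then $d\sigma_\Delta=2(k_zz^2+k_p|p|^2)\,dz/z$. The limiting vectors are thus independent, and the distances converge. Relative to $\|h\|^2$, the squared norm of a variation is $\sum_\pm g_\pm\langle|d\ln h_\pm|^2\rangle$. The weights $g_\pm\propto|A_\pm|^2$ sum to one, and $\sum_\pm g_\pm b_\pm^2=b^2$.

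\emph{Aligned counterpart.} At $\eta=1/4$, Eq.~\eqref{h} gives the spin-dependent phase terms
\begin{equation}
\tfrac3{32}\left(4\beta v^{-2}-10\sigma v^{-1}-3\gamma\ln v\right)+O(v|\ln v|^j),
\end{equation}
up to multiples of $1$ and $v^3$. Here $\beta=(94x+19\,\delta z)/12$. Changing $x$ by $-19/94$ times the change in $\delta z$ cancels $\beta$. By Eq.~\eqref{det}, the phase that remains, per unit $\delta z$, is
\begin{equation}
-\tfrac9{32}\left(\gamma_a-\tfrac{113}{94}\gamma_s\right)\ln\nu+o(1)=-c_\gamma\ln\nu+o(1).
\end{equation}
After normalization, the phases generated by $A_\pm$, $t_0$, $\Mc$, $x$ and $z^2$ tend to $1$, $\nu^3$, $\nu^{-5}$, $\nu^{-2}$ and $\nu^{-1}$, which are independent. The remaining variations of $A_\pm$ are orthogonal to all these directions. Hence
\begin{equation}
\varsigma_{\rm al}^{-1}\sim\rho\|h\|\,c_\gamma|z|\,\Res_2 .
\label{sal}
\end{equation}

\emph{Precessing binary.} As $v_0\to0$,
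\begin{equation}
\alpha\simeq-\frac{35(\nu^{-3}-1)}{192\,v_0^3},\qquad
T\simeq-\frac{5(\nu^{-2}-1)}{16\,v_0^2}.
\end{equation}
Insert Eq.~\eqref{Lam} into $\ell$ and integrate by parts. Up to additive constants and relative errors $o(1)$, the contributions of $P$ and $zp$ are nonzero constant multiples of $v_0\nu e^{i\alpha}$ and $v_0^{-1}\nu(\nu^{-2}-1)e^{i\alpha}$. The contribution of $\delta p$ is
\begin{equation}
\tfrac{12i}7v\alpha e^{i\alpha}\,\delta p\simeq-\tfrac{5i}{16}v_0^{-2}\,\nu(\nu^{-3}-1)e^{i\alpha}\,\delta p .
\end{equation}

The constants and all variations of $\Psi$ lie in a finite-dimensional space ${\cal C}$ of nonoscillating functions of $\nu$, which does not depend on $v_0$. By the Riemann--Lebesgue lemma, ${\cal C}$ becomes orthogonal to the three oscillating functions above. Enlarge the span of the other derivatives to include all of ${\cal C}$, together with all complex multiples of the $P$ and $zp$ contributions. The distance to this larger space is a lower bound on the distance we need, and it gives
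\begin{equation}
\varsigma_{\rm prec}^{-1}\ge\rho\|h\|\,\tfrac5{16}\,b\,|p|\,\Res_1\,v_0^{-2}\,[1+o(1)] .
\label{sprec}
\end{equation}

This bound is attained. The variables $A_\pm$ cancel the constants, and $x$ cancels the phase due to $\delta z$ up to $O(1)$. The required value of $d(zp)$ is $O(v_0^{-1})$, and it can be realized with $d\sigma_\Delta=0$. The phase that accompanies it then starts at 3PN order and is $O(|\ln v_0|^j)$. Both remainders are negligible compared with $v_0^{-2}$. Dividing Eq.~\eqref{sprec} by Eq.~\eqref{sal} proves Theorem~\ref{T4}.

\section{Posterior for Nonspinning Signals}
\label{appD}

Let $\zeta$ be $\rho$ times the deviation of $(A_\pm,t_0,\Mc)$ from the truth, and put $\bm S=\rho\bm\Sigma$ and $\xi=\sqrt\rho\,\delta$. For an equal-mass signal, Eq.~\eqref{like} gives the bound
\begin{equation}
{\cal L}\le e^{C_3Z^2}\,e^{-c_2\left(|\zeta|^2+|\bm S|^2+\xi^4+\rho^2|\bm\Delta|^4\right)}
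\label{dom}
\end{equation}
on all of $\Theta$. The prior density is $|\bm\Sigma+\bm\Delta|^{-a}|\bm\Sigma-\bm\Delta|^{-a}$ times a bounded factor, which is continuous and positive at the truth. In each scaling below $\rho(Y-Y_0)$ converges pointwise. Since $h=H(Y)$ with $H$ smooth, ${\cal L}$ converges pointwise to a positive function. The variables $\zeta$ and $\xi$ contribute the same power of $\rho$ to every evidence, including the nonspinning one, so this power cancels in the BF.

\emph{Case $a>3/2$.} Put $\bm D=\rho\bm\Delta$. The spin prior and volume element give
\begin{equation}
\rho^{2a-6}\,|\bm S+\bm D|^{-a}|\bm S-\bm D|^{-a}\,d^3S\,d^3D .
\end{equation}
For $3/2<a<3$ the integral over $\bm D$ converges, and it equals a constant times $|\bm S|^{3-2a}$. This is integrable at $\bm S=0$. Equation~\eqref{dom} therefore allows dominated convergence. The rescaled integrand converges in $L^1$, which gives both the posterior limit and the BF.

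In this scaling only $\zeta$, $\bm S$ and $\xi^2$ survive in $\rho(Y-Y_0)$, and $DH$ is injective on these directions. For $a=2$ the $\bm D$ integral is $\pi^3/(2|\bm S|)$. Integrating over $\zeta$ gives Eq.~\eqref{limit}.

\emph{Case $a<3/2$.} Put $\bm D=\sqrt\rho\,\bm\Delta$ and $\bm\varepsilon=\bm S/\sqrt\rho$. The spin prior and volume element give
\begin{equation}
\rho^{a-9/2}\,|\bm D+\bm\varepsilon|^{-a}|\bm D-\bm\varepsilon|^{-a}\,d^3S\,d^3D .
\end{equation}
The singular factor is at most $\frac12\sum_\pm|\bm D\pm\bm\varepsilon|^{-2a}$. Because $2a<3$, the integral of this bound against $e^{-c_2|\bm D|^4}$ is bounded and continuous in $\bm\varepsilon$. The generalized dominated convergence theorem again gives convergence in $L^1$.

\emph{Aligned templates.} With the scalings $\rho x$ and $\sqrt\rho\,z$, the volume element gives $\rho^{-3/2}$. For the flat prior, dominated convergence applies directly. The marginal prior, divided by $\ln^2\rho$, tends pointwise to a positive constant. It is dominated by a multiple of $1+\sum_\pm\ln^2|D\pm\varepsilon|$, so the argument of the previous case applies.

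\emph{Unequal masses.} Fix the labeling and scale all deviations by $\rho$. By Step 3 of Appendix~\ref{appA}, the limiting likelihood is a nondegenerate Gaussian, and Eq.~\eqref{like} supplies a Gaussian bound. Each spin contributes an integrable singularity and a factor $\rho^{a-3}$. For $a=0$, the flat aligned limit has the precision matrix obtained by conditioning this Gaussian on $P=p=0$. Conditioning a Gaussian cannot increase a variance. This completes the proof of Theorem~\ref{T2}.

Lastly, a signal with $\delta=0$, $\bm\Sigma=0$ and $|\bm\Delta|=\rho^{-1/2}$ satisfies $\rho\|h-h(\theta_0)\|=O(1)$ by Theorem~\ref{T1}, where $\theta_0$ is the corresponding nonspinning binary. The distributions of the two data sets are therefore contiguous: an event whose probability vanishes under one also has vanishing probability under the other. For $a>3/2$ and the signal $\theta_0$, any fixed posterior quantile of $|\bm\Delta|$ is below $\rho^{-3/4}$ with probability tending to one. The same then holds for the spinning signal, whose true $|\bm\Delta|$ is larger.

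\begin{thebibliography}{99}
\bibitem{CF} C. Cutler and \'E. E. Flanagan, Phys. Rev. D {\bf 49}, 2658 (1994).
\bibitem{ACST} T. A. Apostolatos, C. Cutler, G. J. Sussman, and K. S. Thorne, Phys. Rev. D {\bf 49}, 6274 (1994).
\bibitem{Vecchio} A. Vecchio, Phys. Rev. D {\bf 70}, 042001 (2004); R. N. Lang and S. A. Hughes, Phys. Rev. D {\bf 74}, 122001 (2006).
\bibitem{CCKY} K. Chatziioannou, N. Cornish, A. Klein, and N. Yunes, Phys. Rev. D {\bf 89}, 104023 (2014), arXiv:1404.3180.
\bibitem{CCKYL} K. Chatziioannou, N. Cornish, A. Klein, and N. Yunes, arXiv:1402.3581.
\bibitem{Farr} B. Farr et al., arXiv:1508.05336.
\bibitem{Fairhurst} S. Fairhurst et al., arXiv:1908.05707.
\bibitem{Green} R. Green et al., arXiv:2010.04131.
\bibitem{Pratten} G. Pratten et al., arXiv:2006.16153.
\bibitem{Vitale} S. Vitale et al., Phys. Rev. Lett. {\bf 119}, 251103 (2017).
\bibitem{Biscoveanu} S. Biscoveanu, C. Talbot, and S. Vitale, arXiv:2111.13619.
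\bibitem{Prasad} V. Prasad and B. S. Sathyaprakash, arXiv:2602.12859.
\bibitem{ONL} R. O'Shaughnessy, P. Nepal, and A. Lundgren, arXiv:1509.06581.
\bibitem{VDBS} C. Van Den Broeck and A. S. Sengupta, arXiv:gr-qc/0610126.
\bibitem{Rotnitzky} A. Rotnitzky, D. R. Cox, M. Bottai, and J. Robins, Bernoulli {\bf 6}, 243 (2000).
\bibitem{Watanabe} S. Watanabe, \emph{Algebraic Geometry and Statistical Learning Theory} (Cambridge University Press, 2009).
\bibitem{Schwarz} G. W. Schwarz, Topology {\bf 14}, 63 (1975).
\bibitem{CSV} E. J. Cand\`es, T. Strohmer, and V. Voroninski, Commun. Pure Appl. Math. {\bf 66}, 1241 (2013).
\bibitem{LP} W. G. Laarakkers and E. Poisson, Astrophys. J. {\bf 512}, 282 (1999).
\bibitem{Racine} \'E. Racine, Phys. Rev. D {\bf 78}, 044021 (2008).
\bibitem{LaHaye} M. LaHaye, H. Yang, B. Bonga, and Z. Lyu, arXiv:2212.04657, Eqs. (2.8) and (2.9).
\bibitem{Poisson} E. Poisson, Phys. Rev. D {\bf 57}, 5287 (1998).
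\bibitem{MVG} B. Mik\'oczi, M. Vas\'uth, and L. \'A. Gergely, Phys. Rev. D {\bf 71}, 124043 (2005).
\bibitem{ABFO} K. G. Arun, A. Buonanno, G. Faye, and E. Ochsner, Phys. Rev. D {\bf 79}, 104023 (2009).
\bibitem{BCV} A. Buonanno, Y. Chen, and M. Vallisneri, Phys. Rev. D {\bf 67}, 104025 (2003).
\bibitem{Tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation} (Springer, 2009).
\end{thebibliography}
\end{document}
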